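\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathcal{C}}
\DeclareMathOperator{\Int}{Int}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Poincar\'e-Bendixson Theorem for Eventually Differentially Positive Systems and the Forni-Sepulchre Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flow on a manifold is eventually differentially positive if, after a transient, its linearization maps a field of convex cones into its own interior. Forni and Sepulchre conjectured that almost every bounded orbit of a strictly differentially positive system tends to an equilibrium, a limit cycle, or a set of equilibria and connecting arcs. This was known when the cones generate a global partial order. We settle the general problem. For an arbitrary cone field and a $C^{1,\alpha}$ vector field, almost every compact limit set is an equilibrium, a stable cycle, or an expanding lamination of positive entropy. The conjecture is true for surfaces, for flows of zero entropy, and for cone fields that become orderable on a covering of subexponential growth; in these cases the exceptional set has codimension at least one. It is false, robustly and for dissipative real-analytic systems, in $\RR^N$ for every $N\ge3$. For three-dimensional Kupka-Smale systems, finitely many hyperbolic attractors capture almost every orbit in a compact set.
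\end{abstract}

\section{Introduction}

A smooth flow is called differentially positive if its linearization carries a prescribed field of convex cones into itself. For a constant cone in $\RR^N$ this is the infinitesimal form of cooperativity. The central fact about cooperative irreducible systems, due to Hirsch \cite{H85}, is that almost all of their bounded orbits approach the set of equilibria. Complicated dynamics can occur in them \cite{Sm76}, but cannot be observed. We refer to \cite{S95} for this theory.

Two extensions have been pursued in order to find out how far this simplicity reaches. In the first, positivity is required only after a transient. Such {\it eventually} cooperative and competitive systems arise from perturbations \cite{H85}. Niu and Wang \cite{NW18} proved the Non-oscillation Principle for them, and deduced the non-ordering of limit sets and, in dimension three, the Poincar\'e-Bendixson Theorem and a criterion for structural stability. In the second extension, due to Forni and Sepulchre \cite{FS16}, the cone varies from point to point on a manifold. Attracting cycles then become possible, and the class includes the strongly damped pendulum and many models of coupled oscillators \cite{FS16,MS18}. Forni and Sepulchre expected strange attractors to remain impossible. For strictly differentially positive systems with bounded orbits they posed the following problem (\cite[p.353]{FS16}; see also \cite[Section 1]{NWZ24}).

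\vskip 2mm
\noindent$\bullet$ (Forni-Sepulchre Conjecture). {\it The $\omega$-limit set of almost every point is an equilibrium, a limit cycle, or a union of equilibria and connecting arcs.}
\vskip 2mm

There have been two approaches to it. The first, that of \cite{FS16}, compares the vector field with the Perron-Frobenius direction onto which the cones contract. It shows that a limit set is simple when the two directions agree on it \cite[Theorem 4]{FS16}. It does not say how many orbits have limit sets of the other kind.

The second approach integrates the cone field to an order relation and follows the theory of monotone systems. In this way Niu and Wang \cite{NW24} proved generic convergence to equilibria, and Niu, Wang and Zhang \cite{NWZ24} proved almost sure convergence. Both results assume that the manifold is {\it globally orderable}, together with a closedness condition on the order and an invariance condition on the cones and the metric. Orderability forbids closed curves tangent to the cones, and therefore forbids the limit cycles that appear in the conjecture. Without it the non-ordering of limit sets is false. For homogeneous cone fields with closed conal curves, the order structure of the Birkhoff center was recently described in \cite{NWZ26}, but the behavior of typical orbits was not determined.

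In the present paper we allow both a transient and an arbitrary continuous cone field. The following statement is the correct general form of the conjecture (see Theorem \ref{PB}).

\vskip 2mm
\noindent$\bullet$ (Poincar\'e-Bendixson Theorem). {\it For a $C^{1,\alpha}$ eventually differentially positive system, the limit set of almost every bounded orbit is a single equilibrium, a stable cycle, or an expanding lamination.}
\vskip 2mm

\noindent An expanding lamination is a compact invariant set without equilibria that is filled by strong unstable curves. It has positive entropy. Thus connecting arcs are never typical, and the conjecture depends entirely on the third alternative, about which we prove the following.

\vskip 2mm
\noindent$\bullet$ {\it The conjecture is true on surfaces, for flows of zero entropy, and whenever the cone field has no closed strictly conal curves on some regular covering of subexponential growth. Here $C^1$ smoothness suffices, and the exceptional set has Hausdorff codimension at least one} (Theorem \ref{true}).

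\vskip 1mm
\noindent$\bullet$ {\it The conjecture is false for an open set of dissipative systems in $\RR^N$, for each $N\ge3$, and on $S^3$} (Theorem \ref{false}).
\vskip 2mm

\noindent The first statement contains the convergence theorems of \cite{NW24,NWZ24}, and covers all translation-invariant cone fields on tori and cylinders. As to the second, certain Anosov flows already give counterexamples on closed manifolds with large fundamental group (Remark \ref{sharp}). The difficulty in $\RR^N$ is that the invariant cones of a strange attractor have to be continued across the boundary of its basin to the whole space.

Roughly speaking, we replace the order by a scalar function $\sigma$, the Perron-Frobenius component of the velocity. Its sign is constant along each orbit, which is an infinitesimal counterpart of the Non-oscillation Principle. If $\sigma\ne0$, the orbit is eventually tangent to the cones, and either converges or crosses one strong stable manifold twice. This produces a limit cycle. If $\sigma=0$, the orbit either converges or expands the cones uniformly.

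Several tools are adapted from other work. Lemma \ref{PF} is a version of Ruelle's theorem \cite{R79}, and alternatives between convergence and instability go back, for monotone systems, to \cite{P89,PT92}. The use of density points to produce unstable curves is familiar from partially hyperbolic dynamics \cite{AP08,Z10}. The growth argument is modeled on that of Margulis and of Plante and Thurston \cite{PT72}. The attractor in the counterexample is the one used by Franks and Williams \cite{FW80}.

In Section 2 we prove a trichotomy for all bounded orbits. In Section 3 we deduce the results on typical orbits, including finiteness of attractors for three-dimensional Kupka-Smale systems (Theorem \ref{three}). The counterexample is constructed in Section 4.

\section{Limit Set Trichotomy and its Proof}

We begin with definitions and notation. Let $M$ be a connected smooth $N$-manifold with a complete Riemannian metric. A {\it cone field} assigns to each $x\in M$ a closed convex cone $C(x)\subset T_xM$ with nonempty interior and $C(x)\cap(-C(x))=\{0\}$. We assume that it is continuous, in the sense that $C=\bigcup_xC(x)$ is closed and $\Int C=\bigcup_x\Int C(x)$ is open in $TM$. We write $\pm C$ for $C\cup(-C)$. A piecewise $C^1$ curve is {\it conal} if its tangent vectors are nonzero and lie in $C$, and {\it strictly conal} if they lie in $\Int C$. By a partition of unity, we fix a smooth unit vector field $\xi$ with values in $\Int C$.

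Let $f$ be a $C^1$ vector field whose solutions $\phi_t(x)$ exist for all $t\ge0$. Throughout Sections 2 and 3 we assume that it is {\it eventually differentially positive}: there is $t_*>0$ such that
\begin{equation}\label{H}
D\phi_t(x)\big(C(x)\setminus\{0\}\big)\subset\Int C(\phi_tx)\qquad\text{for all }x\in M,\ t\ge t_*.
\end{equation}
For a constant cone on a convex set, \eqref{H} implies that the flow is eventually strongly cooperative in the sense of \cite{NW18}. The strictly differentially positive systems of \cite{FS16} satisfy \eqref{H}.

Let $B$ be the set of points $x$ whose positive orbit $O^+(x)$ has compact closure. For an equilibrium $p$, let $\lambda(p)$ be the largest real part of an eigenvalue of $Df(p)$. A {\it cycle} is a nontrivial periodic orbit. It is {\it stable} if $N-1$ of its Floquet multipliers have modulus less than one.

\begin{thm}\label{tri}
{\rm (Limit set trichotomy)} Each $x\in B$ is of exactly one of the following types.
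\begin{enumerate}[{\rm (i)}]
\item $\omega(x)$ is a single equilibrium $p$, with $\lambda(p)\le0$.
\item $\omega(x)$ is a stable cycle.
\item There is $c>0$ such that $|D\phi_t(y)v|\ge ce^{ct}|v|$ for all $y\in\overline{O^+(x)}$, $v\in C(y)$ and $t\ge0$. At each such $y$, either $f(y)=0$ or $f(y)\notin\pm C$.
\end{enumerate}
Moreover, $f\in\pm\Int C$ along every stable cycle, and a compact set contains only finitely many stable cycles.
\end{thm}

We need four lemmas. For a compact positively invariant set $K$, let $\CC_K$ be the set of unit vectors in the cones $D\phi_{t_*}(x)C(x)$, $x\in K$. It is a compact subset of $\Int C$.

\begin{lem}\label{PF}
Let $K$ be compact and positively invariant. There are a continuous family of covectors $\ell_x$, a continuous function $a(t,x)>0$ and constants $L\ge1$, $\eta>0$ such that, for $x\in K$ and $t,s\ge0$:
\begin{enumerate}[{\rm (a)}]
\item $\ell_{\phi_tx}\circ D\phi_t(x)=a(t,x)\ell_x$, and hence $a(t+s,x)=a(t,\phi_sx)a(s,x)$.
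\item $\|D\phi_t(x)\|\le La(t,x)$. If $v\in C(x)$, then $\ell_x(v)\ge|v|/L$ and $|D\phi_t(x)v|\ge a(t,x)|v|/L$.
\item $|D\phi_t(x)v-\ell_x(v)D\phi_t(x)\xi(x)|\le Le^{-\eta t}a(t,x)|v|$ for all $v\in T_xM$.
\item Given $\varepsilon>0$, the following holds for all large $t$, uniformly in $x$: if $v\neq0$ and $|D\phi_t(x)v|\ge\varepsilon a(t,x)|v|$, then $D\phi_t(x)v\in\pm\Int C$.
\item If $K$ is invariant, then $\bigcap_{t\ge t_*}D\phi_t\,C(\phi_{-t}x)$ contains exactly one unit vector $w(x)$. The field $w$ is continuous, lies in $\Int C$, and $D\phi_t(x)w(x)$ is a positive multiple of $w(\phi_tx)$.
\end{enumerate}
The values of $\ell$, $a$ and $w$ at a point do not depend on $K$.
\end{lem}

\begin{proof}
Order each tangent space by its cone. By compactness there is $\kappa\in(0,1)$ such that
\[
D\phi_{t_*}(x)v\ge\kappa D\phi_{t_*}(x)v'\qquad\text{if }x\in K,\ v\in C(x),\ |v'|\le2|v|.
\]
Fix $x\in K$ and $v\in T_xM$, and let $v_n,\xi_n$ be the images of $v,\xi(x)$ under $D\phi_{nt_*}(x)$. We have $-L_1|v|\xi_0\le v_0\le L_1|v|\xi_0$, with $L_1$ depending only on $K$. Suppose that $m\xi_n\le v_n\le m'\xi_n$. The vectors $v_n-m\xi_n$ and $m'\xi_n-v_n$ lie in $C$ and have sum $(m'-m)\xi_n$, so one of them has at least half the norm of this sum. At step $n+1$ we may therefore replace $[m,m']$ by a subinterval of length $(1-\kappa)(m'-m)$. These intervals shrink to a number $\ell_x(v)$. Over $K$, the relation $-u\le u'\le u$ implies $|u'|\le\mathrm{const}\cdot|u|$. Hence
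\begin{equation}\label{birk}
|v_n-\ell_x(v)\xi_n|\le L_2(1-\kappa)^n|v||\xi_n|.
\end{equation}
Thus $\ell_x(v)=\lim\langle v_n,\xi_n\rangle/|\xi_n|^2$, uniformly for $|v|\le 1$, so $\ell$ is linear and continuous. If $v\in C(x)$, then $v_1\ge\kappa|v|\xi_1$, and so $\ell_x(v)\ge\kappa|v|$.

For $0\le s\le t_*$, the maps $D\phi_s$ and their inverses are bounded over $K$. So \eqref{birk} gives (c) with $|D\phi_t(x)\xi(x)|$ in place of $a(t,x)$. It follows that $\|D\phi_t(x)\|$ is comparable with $|D\phi_t(x)\xi(x)|$, and that
\[
\ker\ell_x=\{v:\ |D\phi_t(x)v|=o(\|D\phi_t(x)\|)\text{ as }t\to\infty\}.
\]
These hyperplanes are therefore invariant. This gives (a) with $a(t,x)=\ell_{\phi_tx}(D\phi_t(x)\xi(x))$, which never vanishes and equals $1$ at $t=0$. Since $D\phi_t(x)\xi(x)\in C$ for $t\ge t_*$, its norm is comparable with $a(t,x)$. Now (c) and (b) follow, the last inequality in (b) by applying $\ell_{\phi_tx}$ to $D\phi_t(x)v$.

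For $t\ge2t_*$ the direction of $D\phi_t(x)\xi(x)$ lies in $\CC_K$. Under the hypothesis of (d), the error in (c) is at most $L\varepsilon^{-1}e^{-\eta t}|D\phi_t(x)v|$. This proves (d). Finally, the cones $C_t=D\phi_t\,C(\phi_{-t}x)$ satisfy $C_{t'}\subset C_t$ for $t'\ge t+t_*$, and their angular diameters tend uniformly to zero by (b) and (c). So $w(x)$ is the uniform limit of the directions of $D\phi_t\,\xi(\phi_{-t}x)$, and (e) follows.
\end{proof}

The field $w$ is the Perron-Frobenius vector field of \cite{FS16}. At an equilibrium $p$, the lemma gives $a(t,p)=e^{\lambda(p)t}$ and $Df(p)w(p)=\lambda(p)w(p)$.

Put $\sigma(x)=\ell_x(f(x))$. Since $f(\phi_tx)=D\phi_t(x)f(x)$, we have
\begin{equation}\label{sigma}
\sigma(\phi_tx)=a(t,x)\sigma(x).
\end{equation}
If $\sigma(x)\ne0$, then $a(t,x)\le\mathrm{const}\cdot|f(\phi_tx)|$. Together with (d), this yields
\begin{equation}\label{enter}
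\sigma(x)\ne0\ \Longrightarrow\ \sup_{t\ge0}a(t,x)<\infty\ \text{ and }\ \frac{f(\phi_tx)}{|f(\phi_tx)|}\in(\operatorname{sgn}\sigma(x))\,\CC_K\ \text{ for large }t.
\end{equation}
If $\sigma(x)=0$, then (b) shows that $f(\phi_tx)$ is never a nonzero vector of $\pm C$.

\begin{lem}\label{chord}
Let $\CC$ be a compact set of unit vectors in $\Int C$. For every small $\delta>0$ there is $\varepsilon>0$ with the following property. If $\gamma:[0,\delta]\to M$ has $\dot\gamma\in\CC$ and $d(y,\gamma(0))<\varepsilon$, then the shortest geodesic from $y$ to $\gamma(\delta)$ is strictly conal.
\end{lem}

\begin{proof}
Over a small coordinate ball, all vectors of $\CC$ belong to one compact convex set $D\subset\RR^N$, a fixed neighborhood of which lies in every cone over that ball. Then $(\gamma(\delta)-\gamma(0))/\delta\in D$. The velocity of the geodesic, parametrized by $[0,\delta]$, differs from this vector by $O(\delta+\varepsilon/\delta)$. Finitely many such balls cover the base points of $\CC$.
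\end{proof}

\begin{lem}\label{cross}
Let $K$ be compact and positively invariant. There is $\varepsilon>0$ with the following property. Let $y\in K$ satisfy $a(t,y)\le2$ for all $t\ge0$, and let $\gamma:[-1,1]\to M$ satisfy $\dot\gamma\in\CC_K$ and $d(y,\gamma(0))<\varepsilon$. Then $\gamma$ contains a point $z$ such that $d(\phi_tz,\phi_ty)\to0$ exponentially.
\end{lem}

\begin{proof}
Fix $T\ge t_*$ for which Lemma \ref{PF}(d) holds with the constant $1/4$. For $q\in K$, put $\Phi_q=\exp_{\phi_Tq}^{-1}\circ\,\phi_T\circ\exp_q$. Then $\Phi_q(v)=D\phi_T(q)v+o(|v|)$ uniformly in $q$. By compactness there is $r>0$ such that, for $|v|<r$,
\begin{gather}
v\in\Int C\Rightarrow\Phi_q(v)\in\Int C,\qquad v\in-\Int C\Rightarrow\Phi_q(v)\in-\Int C,\label{keep}\\
\Phi_q(v)\notin\pm\Int C\ \Rightarrow\ |\Phi_q(v)|\le\tfrac12a(T,q)|v|.\label{shrink}
\end{gather}
For $v_0\in T_yM$ with $|v_0|<r/2$, define $v_{n+1}=\Phi_{\phi_{nT}y}(v_n)$ as long as $|v_n|<r$. Let $U^+$ (resp.\ $U^-$) be the set of $v_0$ for which some $v_n$ lies in $\Int C$ (resp.\ $-\Int C$). These sets are open, and disjoint by \eqref{keep}. If $v_0$ belongs to neither, then \eqref{shrink} gives inductively
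\[
|v_n|\le2^{-n}a(nT,y)|v_0|\le2^{1-n}|v_0|\qquad\text{for all }n.
\]
Apply Lemma \ref{chord} to $\CC_K$, and to $-\CC_K$ with the cone field $-C$, taking $\delta<1$ and $\delta+\varepsilon<r/2$. The curve $\exp_y^{-1}\gamma([-\delta,\delta])$ then joins $U^-$ to $U^+$. Being connected, it contains a point $v_0$ in neither set. Take $z=\exp_yv_0$.
\end{proof}

\begin{lem}\label{trap}
Every equilibrium $p$ with $\lambda(p)\le0$ has a neighborhood $V$ such that, for each $z\in V$, either $f(\phi_tz)\in\pm\Int C$ for some $t\ge0$, or $\phi_tz$ converges to an equilibrium.
\end{lem}

\begin{proof}
Since $a(t,p)\le1$, Lemma \ref{PF}(d) gives $T$ such that, for $z=p$ and unit vectors $v$,
\[
|D\phi_T(z)v|\ge\tfrac12\ \Longrightarrow\ D\phi_T(z)v\in\pm\Int C.
\]
By compactness of the unit sphere this persists for $z$ in a ball $V_0$ about $p$. Suppose that $f(\phi_tz)$ never enters $\pm\Int C$. Then $|f(\phi_{(n+1)T}z)|\le\frac12|f(\phi_{nT}z)|$ whenever $\phi_{nT}z\in V_0$. Up to the first $n$ with $\phi_{nT}z\notin V_0$, the orbit thus has length at most $\mathrm{const}\cdot|f(z)|$. For $z$ close to $p$ there can be no such $n$. So the orbit has finite length and converges.
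\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
The types exclude each other, because in (i) and (ii) the derivative $D\phi_t$ does not grow exponentially on $\omega(x)$. Let $K=\overline{O^+(x)}$.

Case (I). For each $y\in\omega(x)$ there is $t$ with $a(t,y)>2$. By compactness, finitely many values of $t$ serve for a neighborhood of $\omega(x)$ in $K$, and this neighborhood contains $\phi_sK$ for all large $s$. The cocycle identity then gives $a(t,y)\ge ce^{ct}$ on $K$ for some $c>0$. Since $\sigma$ is bounded, \eqref{sigma} forces $\sigma=0$ on $K$. By Lemma \ref{PF}(b), $x$ is of type (iii).

In the remaining cases we fix $y\in\omega(x)$ with $a(t,y)\le2$ for all $t\ge0$. We use the following observation: if $z\in K$ converges to an equilibrium $p$ and $a(n,z)=\prod_{j<n}a(1,\phi_jz)$ is bounded, then $a(1,p)\le1$, that is, $\lambda(p)\le0$.

Case (II). $\sigma(x)=0$. Then $\sigma=0$ on $K$, and Lemma \ref{PF}(c) gives $|f(\phi_ty)|\le2Le^{-\eta t}|f(y)|$. So $\phi_ty$ converges to an equilibrium $p\in\omega(x)$, and $\lambda(p)\le0$. The orbit of $x$ meets the neighborhood of Lemma \ref{trap}, and its velocity never lies in $\pm\Int C$. Hence it converges, necessarily to $p$.

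Case (III). $\sigma(x)\ne0$. If the orbit converges, then $x$ is of type (i) by \eqref{enter} and the observation above. Suppose that it does not. Then it has infinite length, and by \eqref{enter} a tail of it, suitably oriented, is tangent to $\CC_K$. This tail contains two arcs of length $2$, traversed during disjoint time intervals, whose midpoints are as close to $y$ as we wish. Lemma \ref{cross} gives $t_1<t_2$ such that the orbits of $\phi_{t_1}x$ and $\phi_{t_2}x$ are both exponentially asymptotic to that of $y$. With $\tau=t_2-t_1$, it follows that $d(\phi_{t+\tau}x,\phi_tx)\to0$ exponentially. So $\phi_{n\tau}x$ converges to a point $z=\phi_\tau z$, and $\omega(x)$ is the cycle through $z$. On it $f/|f|\in\pm\CC_K$. Hence $\sigma(z)\ne0$, and $a(\tau,z)=1$ by \eqref{sigma}. By Lemma \ref{PF}(c), the restriction of $D\phi_\tau(z)$ to $\ker\ell_z$ has spectral radius at most $e^{-\eta\tau}$. So the cycle is stable.

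A point on a stable cycle can only belong to Case (III), so $f\in\pm\Int C$ there. Finally, let $K$ now be the set of points whose positive orbit stays in a given compact set. On each stable cycle in $K$ we have $f/|f|\in\pm\CC_K$. Choose on it a point $y$ that maximizes $|\sigma|$. Then $a(t,y)\le1$ for all $t\ge0$ by \eqref{sigma}. By Lemma \ref{cross}, points chosen on different cycles are at least $\varepsilon$ apart. So there are finitely many of them.
\end{proof}

\section{Typical Orbits: Poincar\'e-Bendixson Theorem, Convergence and Finiteness of Attractors}

In this section we study the orbits of type (iii). We call a nonempty compact invariant set $\Lambda$ an {\it expanding lamination} if

\vskip 1mm
(L1) $f(y)\notin\pm C$ for all $y\in\Lambda$ (in particular, $\Lambda$ contains no equilibrium);

(L2) every point of $\Lambda$ lies on a curve $\Gamma:\RR\to\Lambda$ with $\dot\Gamma=w(\Gamma)$.
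\vskip 1mm

\noindent Such a set is a union of immersed surfaces $(s,t)\mapsto\phi_t\Gamma(s)$. By (L1) and \eqref{enter}, $\sigma=0$ on $\Lambda$. Taking $v=f(y)$ in Lemma \ref{PF}(c), we obtain
\begin{equation}\label{lamexp}
a(t,y)\ge ce^{\eta t}\qquad(y\in\Lambda,\ t\ge0)
\end{equation}
for some $c>0$. So the curves $\Gamma$ are strong unstable curves. We shall see in Lemma \ref{sep} that $\Lambda$ has positive topological entropy.

\begin{thm}\label{PB}
{\rm (Poincar\'e-Bendixson Theorem)} Assume that $Df$ is locally $\alpha$-H\"older for some $\alpha\in(0,1]$. Then, for Lebesgue almost every $x\in B$, the set $\omega(x)$ is an equilibrium $p$ with $\lambda(p)\le0$, a stable cycle, or an expanding lamination. If $f$ is only $C^1$, the same holds for all $x\in B$ outside a meager subset of $M$.
\end{thm}

\begin{proof}
Let $\mathcal V$ be a countable family of compact sets that contains a neighborhood basis of every compact subset of $M$. Consider the closed sets
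\[
S(V,m)=\{x:\ \phi_tx\in V\text{ for all }t\ge m\},\qquad V\in\mathcal V,\ m\in\mathbb N.
\]
Let $\gamma^x$ be the integral curve of $\xi$ with $\gamma^x(0)=x$. Call $x$ {\it generic} if it is an interior point of each $S(V,m)$ that contains it. Call $x$ {\it typical} if, for each such set, $0$ is a Lebesgue density point of $\{s:\gamma^x(s)\in S(V,m)\}$. Generic points form a residual set. Typical points have full measure, by the density theorem and Fubini's theorem in flow boxes of $\xi$. Let $x$ be of type (iii) and either generic or, in the H\"older case, typical. By Theorem \ref{tri}, it suffices to show that $\omega(x)$ is an expanding lamination.

\vskip 1mm
{\it Step 1: arcs along the orbit.} Apply Lemma \ref{PF} to $K=\overline{O^+(x)}$. Fix $\mu\ge2$, with $\mu^\alpha\ge4L^2+2$ in the H\"older case. Choose $T\ge t_*$, and then $\delta>0$, such that
\begin{equation}\label{near}
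|D\phi_T(z)v|\ge\mu,\qquad\|D\phi_T(z)\|\le2L^2|D\phi_T(z)v|
\end{equation}
whenever $d(z,K)\le\delta$ and $v\in C(z)$ is a unit vector. The curves $\gamma_n=\phi_{nT}\circ\gamma^x$ are conal. By \eqref{near} there are intervals $[-\delta,\delta]=I_0\supset I_1\supset\cdots$ containing $0$ such that $\gamma_n|_{I_n}$ has length exactly $\delta$ on either side of $\phi_{nT}x$. Moreover,
\begin{equation}\label{back}
\operatorname{length}(\gamma_j|_{I_n})\le2\delta\mu^{j-n}\qquad(0\le j\le n).
\end{equation}
Let $\Gamma_n:[-\delta,\delta]\to M$ be $\gamma_n|_{I_n}$ parametrized by arclength.

\vskip 1mm
{\it Step 2: if $V\in\mathcal V$ is a neighborhood of $\omega(x)$, then the measure of $\{s:\Gamma_n(s)\notin V\}$ tends to $0$.} We have $x\in S(V,m)$ for some $m$, and $I_n$ shrinks to $0$. If $x$ is generic, then $\Gamma_n$ lies in $V$ for large $n$. If $x$ is typical, then the proportion of $s\in I_n$ with $\gamma_n(s)\notin V$ tends to $0$. In this case it remains to bound $|\dot\gamma_n(s')|/|\dot\gamma_n(s)|$ uniformly in $n$ and $s,s'\in I_n$.

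Embed $M$ isometrically in a Euclidean space, and extend $D\phi_T(z)$ by zero on the normal space. Let $u_j,u_j'$ be the unit tangents of $\gamma_j$ at $s,s'$, and let $A_j,A_j'$ be the values of $D\phi_T$ at the corresponding points. Put $\Delta_j=|u_j-u_j'|$. By \eqref{back} there is $H$, independent of $n,s,s'$, such that $\Delta_0\le H\mu^{-\alpha n}$ and $\|A_j-A_j'\|\le H\mu^{\alpha(j-n)}$. By \eqref{near},
\[
\rho_j:=\frac{|A_ju_j-A_j'u_j'|}{|A_ju_j|}\le2L^2\Delta_j+H\mu^{\alpha(j-n)},\qquad\text{and}\qquad\Delta_{j+1}\le2\rho_j.
\]
The choice of $\mu$ gives $\Delta_j\le H\mu^{\alpha(j-n)}$ by induction. So $\sum_{j<n}\rho_j$ is bounded independently of $n$. Since $|\dot\gamma_n(s')|/|\dot\gamma_n(s)|\le\prod_{j<n}(1+\rho_j)$, Step 2 is complete.

\vskip 1mm
{\it Step 3: {\rm (L2)} holds.} Let $\phi_{n_iT}x\to y$ with $n_i\to\infty$. After passing to a subsequence, $\Gamma_{n_i}$ converges uniformly to a curve $\Gamma$ with $\Gamma(0)=y$. By Step 2, $\Gamma$ lies in every neighborhood $V\in\mathcal V$ of $\omega(x)$, hence in $\omega(x)$. Fix $s$, and let $v$ be a limit point of $\dot\Gamma_{n_i}(s)$. For each $t>0$, the map $\phi_{-t}$ is defined near $\omega(x)$, and $D\phi_{-t}\dot\Gamma_{n_i}(s)\in C$ for large $i$. So $D\phi_{-t}v\in C$ for all $t>0$, and $v=w(\Gamma(s))$ by Lemma \ref{PF}(e). Dominated convergence now shows that $\dot\Gamma=w(\Gamma)$.

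Every point of $\omega(x)$ has the form $\phi_ty$ with such a $y$ and $0\le t\le T$. By the invariance of $w$, it is the midpoint of an integral arc of $w$ in $\omega(x)$ of a fixed positive length. Concatenating these arcs gives (L2).

\vskip 1mm
{\it Step 4: {\rm (L1)} holds.} We know that $\sigma=0$ on $\omega(x)$, so we only have to exclude equilibria. If $p\in\omega(x)$ were one, then $\lambda(p)>0$. Take $\Gamma$ as in (L2) with $\Gamma(0)=p$. In local coordinates $f(\Gamma(s))=s\lambda(p)w(p)+o(s)$. Hence
\[
\sigma(\Gamma(s))=s\lambda(p)\ell_p(w(p))+o(s)\ne0
\]
for small $s\ne0$, a contradiction.
\end{proof}

We turn to the cases in which the conjecture is true. Call a compact positively invariant set $Z$ {\it expanded} if there is $T\ge t_*$ such that
\begin{equation}\label{expanded}
|D\phi_T(y)v|\ge3|v|\qquad\text{for all }v\in C(y)
\end{equation}
holds at every $y\in Z$.

\begin{lem}\label{sep}
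Let $Z$ be expanded. There are $\delta,\varepsilon_0>0$ with the following property. If $\gamma$ is a conal curve from $x\in Z$ to $y$ whose length lies in $(2^{-n}\delta,\delta]$, then $\phi_{nT}\circ\gamma$ has length at least $\delta$, and $d(\phi_{jT}x,\phi_{jT}y)\ge\varepsilon_0$ for some $0\le j\le n$. In particular, every expanding lamination has positive topological entropy.
\end{lem}

\begin{proof}
Near $Z$ we have $2|v|\le|D\phi_Tv|\le b|v|$ for $v\in C$, with a constant $b$. Near each point there is a coordinate function whose differential is bounded below by a positive constant on the unit vectors of $C$. So there is $c>0$ such that, for small $\delta$, a conal curve of length $l\le b\delta$ starting in $Z$ has endpoints at least $cl$ apart. For small $\delta$ the lengths $l_j$ of $\phi_{jT}\circ\gamma$ also satisfy $l_{j+1}\ge2\min\{l_j,\delta\}$. Hence $l_n>\delta$, and the first $j$ with $l_j>\delta$ has $l_j\le b\delta$. Take $\varepsilon_0=c\delta$.

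An expanding lamination is expanded by \eqref{lamexp}, and it contains a conal arc of length $\delta$. The $2^{n-1}+1$ points that divide this arc into equal parts are $(n+1,\varepsilon_0)$-separated for $\phi_T$. So the entropy of $\phi_T$ is at least $\log2$.
\end{proof}

\begin{thm}\label{true}
{\rm (Almost sure convergence)} Let $f$ be $C^1$, and assume one of the following conditions.
\begin{enumerate}[{\rm (a)}]
\item The flow has zero topological entropy on every compact invariant set. This is automatic if $N\le2$.
\item There is a regular covering $\pi:\widetilde M\to M$ such that the lifted cone field has no closed strictly conal curve, and every finitely generated subgroup of the deck group has subexponential growth.
\end{enumerate}
Then the points of type {\rm (iii)} form a set of Hausdorff dimension at most $N-1$. In particular, almost every $x\in B$ converges to an equilibrium or to a stable cycle. So does every point of an open dense subset of $\Int B$.
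\end{thm}

\begin{proof}
The assertion about $N\le2$ is Young's theorem that flows on compact surfaces have zero entropy \cite{Y77}. To apply it on a noncompact surface, cut off $f$ outside a neighborhood of the invariant set.

For $V\in\mathcal V$ and an integer $T\ge t_*$, consider the set of points whose positive orbit lies in $V$ and satisfies \eqref{expanded} at every point. These countably many sets are expanded and cover the points of type (iii). So it suffices to show that an expanded set $Z$ has upper box dimension at most $N-1$ near each of its points.

Let $\delta$ be as in Lemma \ref{sep}. About a given point of $Z$, choose a small closed coordinate cube $W$, with coordinates $(y,h)\in\RR^{N-1}\times\RR$, such that every nontrivial segment in $W$ with $|\Delta y|\le\Delta h$ is strictly conal and has length in $[c\,\Delta h,\delta]$, where $c>0$. For small $r>0$, cut $W$ into $O(r^{1-N})$ vertical columns whose bases have diameter at most $r$, and cut each column into boxes of height $r$. Let $n$ be the least integer with $2^{-n}\delta<cr$.

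If $Z$ meets $2m-1$ or $2m$ boxes of a column, we can choose $x_1,\dots,x_m\in Z$ in this column whose heights increase by at least $r$ at each step. For $i<j$, Lemma \ref{sep} applies to the segment from $x_i$ to $x_j$. We claim that
\begin{equation}\label{count}
m\le e^{o(n)},\quad\text{uniformly over the columns.}
\end{equation}
Since $n=O(\log(1/r))$, this means that $Z\cap W$ meets at most $r^{1-N-o(1)}$ boxes, as required.

In case (a), the points $x_i$ are $(n+1,\varepsilon_0)$-separated for $\phi_T|_Z$. The entropy of this map equals its entropy on the invariant set $\bigcap_{t\ge0}\phi_tZ$, which is zero. This gives \eqref{count}.

In case (b), lift the flow, the metric and the cube $W$ to $\widetilde M$. Choose a compact set $D$ with $\pi(D)=Z$ that contains the chosen lift of $Z\cap W$. The set $S$ of deck transformations $g$ with $gD\cap\widetilde\phi_TD\ne\emptyset$ is finite, and $\widetilde\phi_TD\subset SD$. Since the flow commutes with the deck group, the points $y_i=\widetilde\phi_{(n+1)T}\widetilde x_i$ lie in $S^{n+1}D$.

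Let $i<j$. By Lemma \ref{sep}, the $\widetilde\phi_{nT}$-image of the segment from $\widetilde x_i$ to $\widetilde x_j$ has length at least $\delta$. Applying $\widetilde\phi_T$ once more, we get a strictly conal curve from $y_i$ to $y_j$. Along its initial arc of length $\delta$, the tangent directions project into the set of directions of
\[
D\phi_T(z)v,\qquad d(z,Z)\le\delta,\quad v\in C(z)\setminus\{0\},
\]
which is a fixed compact subset of $\Int C$. Translate $y_i$ into $D$ and apply Lemma \ref{chord} in $\widetilde M$. We obtain $\varepsilon>0$, independent of $r$, the column, $i$ and $j$, such that if $d(y_i,y_j)<\varepsilon$, then a strictly conal geodesic leads from $y_j$ to a point of this initial arc. That would give a closed strictly conal curve in $\widetilde M$. Hence the points $y_i$ are $\varepsilon$-separated. Each translate of $D$ contains a bounded number of them, so $m\le\mathrm{const}\cdot\#S^{n+1}\le e^{o(n)}$. This proves \eqref{count}.

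It follows that points of types (i) and (ii) are dense in $\Int B$. The basin of a stable cycle is open. If $x\in\Int B$ is of type (i), then all nearby orbits reach the neighborhood in Lemma \ref{trap}. Each of them either converges to an equilibrium, or has its velocity in $\pm\Int C$ at some time and so is not of type (iii). This proves the last assertion.
\end{proof}

\begin{rmk}\label{examples}
On a globally orderable manifold, (b) holds with the trivial covering, and there are no stable cycles by Theorem \ref{tri}. We thus recover the generic and almost sure convergence theorems of \cite{NW24,NWZ24}, without their quasi-closedness and $\Gamma$-invariance hypotheses.

Condition (b) also holds whenever some closed $1$-form is positive on $\Int C$, because this form becomes exact on the maximal abelian covering. This includes every translation-invariant cone field on an open subset of $\TT^k\times\RR^{N-k}$, and hence the cone fields used for the pendulum in \cite{FS16} and for consensus on the torus in \cite{MS18}. The bound $N-1$ is attained by the stable manifold of a saddle with one unstable direction.
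\end{rmk}

For three-dimensional cooperative and competitive systems, the Kupka-Smale condition implies that there are only finitely many limit sets. This is due to Hirsch \cite{H90}, and to Niu and Wang \cite{NW18} in the presence of a transient. We end this section with a counterpart for arbitrary cone fields.

We use the following theorem of Arroyo and Rodriguez Hertz \cite[Theorem B]{AR03}. {\it Let $\Lambda$ be a compact invariant set without equilibria of a $C^2$ vector field on a $3$-manifold. Suppose that the linear Poincar\'e flow has a dominated splitting over $\Lambda$, and that all cycles in $\Lambda$ are hyperbolic saddles. Then $\Lambda$ is the union of a hyperbolic set and finitely many normally hyperbolic tori carrying irrational flows.} (It is stated for closed manifolds, but concerns only a neighborhood of $\Lambda$.) For the standard facts on hyperbolic sets and chain transitivity used below, see \cite{FH19}.

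\begin{thm}\label{three}
{\rm (Finiteness of attractors)} Let $N=3$ and let $f$ be $C^2$. Let $K$ be a compact positively invariant set in which all equilibria and cycles are hyperbolic. Then there are finitely many sinks, stable cycles and transitive hyperbolic attractors such that, for almost every $x\in K$, $\omega(x)$ is one of them.
\end{thm}

\begin{proof}
There are finitely many equilibria in $K$, and finitely many stable cycles by Theorem \ref{tri}. Limit sets are (internally) chain transitive. By Theorem \ref{PB}, it suffices to show that the chain transitive expanding laminations $\Lambda\subset K$ are transitive hyperbolic attractors, and finite in number.

On such a $\Lambda$ we have $f\in\ker\ell$. By Lemma \ref{PF}, the images of $\ker\ell$ and $\RR w$ in $TM/\RR f$ form a dominated splitting for the linear Poincar\'e flow. A chain transitive set that meets an attractor or a repeller is contained in it. Since $\Lambda$ has positive entropy, it therefore contains no attracting or repelling cycle and no normally hyperbolic torus. By the theorem just quoted, $\Lambda$ is hyperbolic. It is connected and is not a repelling cycle, so its stable bundle is nontrivial. By \eqref{lamexp}, its strong unstable bundle is then $\RR w$. The curves in (L2) contract exponentially in backward time, so $\Lambda$ contains the local strong unstable manifolds of its points. A hyperbolic set with this property is an attractor. Being chain transitive and locally maximal, it is transitive.

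Suppose that there are infinitely many distinct such sets $\Lambda_n$. We may assume that they converge in the Hausdorff metric to a set $\Lambda$, which is invariant and chain transitive. Since $\sigma$ and $w$ are continuous on $\bigcap_{t\ge0}\phi_tK$, we have $\sigma=0$ on $\Lambda$, and (L2) passes to the limit. Step 4 in the proof of Theorem \ref{PB} needs only $\lambda(p)\ne0$, so $\Lambda$ contains no equilibrium. Thus $\Lambda$ is a chain transitive expanding lamination, and hence an attractor. So $\Lambda_n\subset\Lambda$ for large $n$. As $\Lambda_n$ is itself an attractor, $\Lambda_n=\Lambda$ for large $n$, a contradiction.
\end{proof}

\section{Counterexample in Euclidean Space and its Construction}

We now show that the third alternative of Theorem \ref{PB} cannot be omitted, even in $\RR^3$ and without a transient.

\begin{thm}\label{false}
{\rm (Failure of the conjecture)} Let $M=S^3$, or $M=\RR^N$ with $N\ge3$. There are a smooth complete vector field $f$, a smooth field $C$ of Lorentz cones and a nonempty open set $U\subset M$ such that:
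\begin{enumerate}[{\rm (i)}]
\item every positive orbit enters and remains in a fixed compact set;
\item $D\phi_t(x)(C(x)\setminus\{0\})\subset\Int C(\phi_tx)$ for all $x\in M$ and all $t>0$;
\item for almost every $x\in U$, $\omega(x)$ is an expanding lamination. In particular, it contains no equilibrium and is not a cycle.
\end{enumerate}
Properties {\rm (i)--(iii)} hold, with the same $C$ and $U$, for all $C^2$ vector fields near $f$ in the Whitney $C^1$ topology. These include real-analytic ones.
\end{thm}

We first reduce the construction of the cones to that of a plane field. If a plane field $F$ is invariant under a three-dimensional flow, let $q(t,x)$ be the norm of $D\phi_t(x)|_{F}$ divided by the norm of the map induced by $D\phi_t(x)$ on $TM/F$. The next lemma is a form of the known passage from dominated splittings to quadratic forms (cf.\ \cite{AS13}). We write $\mathcal L$ for the Lie derivative.

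\begin{lem}\label{form}
Let $f$ be a smooth vector field on $S^3$ with a continuous invariant plane field $F$ such that $q(t,x)\to0$ as $t\to\infty$ for each $x$. Then there are a smooth function $\beta$ and a smooth field $Q$ of quadratic forms of signature $(+,-,-)$, negative definite on $F$, such that $\mathcal L_fQ-\beta Q$ is positive definite.
\end{lem}

\begin{proof}
Since $S^3$ is simply connected, $F=\ker\theta$ for a continuous $1$-form $\theta$, and $\phi_t^*\theta=a(t,\cdot)\theta$ with $a>0$. After replacing $\theta$ by $\int_0^1\phi_s^*\theta\,ds$, we have $a(t,x)=\exp\int_0^t\rho(\phi_sx)\,ds$ with $\rho$ continuous. The function $q$ is continuous and submultiplicative. By compactness, there are $L,\eta>0$ with
\[
\|D\phi_t(x)|_F\|\le Le^{-\eta t}a(t,x)\qquad(t\ge0).
\]
The maps $D\phi_t/a(t,\cdot)$ act as a one-parameter group on the continuous sections of the affine bundle $\{\theta=1\}$, and are contractions for large $t$. So they have a common fixed section $w$.

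Given a quadratic form $R$ and a function $\beta$, put $R_t=\exp\big(-\int_0^t\beta\circ\phi_s\,ds\big)\phi_t^*R$. First take $\beta=2\rho-\eta$ and $R(cw+v)=c^2-|v|^2$, where $c\in\RR$ and $v\in F$. Then
\[
R_t(cw+v)=e^{\eta t}c^2-e^{\eta t}a(t,x)^{-2}|D\phi_t(x)v|^2.
\]
Choose $T>0$ with $L^2e^{-\eta T}<1$. Then $R_T-R$ is positive definite, and for $0\le t\le T$ the form $R_t$ is positive on $w$ and negative definite on $F$. These properties persist when $R$ and $\beta$ are replaced by uniformly close smooth ones. After this replacement, put $Q=\int_0^TR_t\,dt$. This form is smooth, positive on $w$ and negative definite on $F$. The operators $R\mapsto R_t$ form a group with generator $\mathcal L_f-\beta$, so $\mathcal L_fQ-\beta Q=R_T-R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
We assemble $S^3$ from three attracting blocks, separated by two repelling tori. For a vector field $X$, say that a vector field $Y$ has {\it rate} $\rho$ if $[X,Y]=-\rho Y$, and that a $1$-form $\theta$ has rate $\rho$ if $\mathcal L_X\theta=\rho\theta$. The flow of $X$ then multiplies $Y$, respectively the value of $\theta$ on a tangent vector, by $\exp\int\rho\,dt$.

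Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $e^{\pm\tau}$, $\tau>0$. On the torus $\Sigma=(\RR/\tau\ZZ)\times(\RR/2\pi\ZZ)$, with coordinates $(\vartheta,r)$, put
\[
\zeta=\cos r\,d\vartheta+\sin r\,dr,\qquad
\mathbf n=\cos r\,\partial_\vartheta+\sin r\,\partial_r,\qquad
\mathbf k=-\sin r\,\partial_\vartheta+\cos r\,\partial_r.
\]
Thus $\zeta(\mathbf n)=1$ and $\zeta(\mathbf k)=0$.

\vskip 1mm
{\it Step 1: the chaotic block.} Let $P$ be the quotient of $\TT^2\times\RR$ by $(x,\vartheta+\tau)\sim(Ax,\vartheta)$, and let $X_0$ be the suspension field $\dot x=0$, $\dot\vartheta=1$. Let $x_1,x_2$ be linear coordinates in which $A=\operatorname{diag}(e^\tau,e^{-\tau})$. The form $\theta_1=e^\vartheta dx_1$ and the field $Y=e^\vartheta\partial_{x_2}$ descend to $P$. Near the closed orbit $x=0$, use the coordinates $u=e^\vartheta x_1$, $s=e^{-\vartheta}x_2$ and $\vartheta\in\RR/\tau\ZZ$. In them
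\[
X_0=\partial_\vartheta+u\partial_u-s\partial_s,\qquad Y=\partial_s,\qquad\theta_1=du-u\,d\vartheta.
\]
As in Smale's derived-from-Anosov construction (cf.\ \cite{FW80}), put
\[
X_1=X_0+bY,\qquad b=\tfrac32\,s\,\chi(u^2+s^2).
\]
Here $\chi$ is smooth, nonincreasing and equal to $1$ near $0$, and $b$ is supported in the chart. Since $\theta_1(X_1)=0$ and $d\theta_1=d\vartheta\wedge\theta_1$, the form $\theta_1$ has rate $1$. Its kernel is spanned by $X_1$, of rate $0$, and $Y$, of rate $\partial_sb-1\le\frac12$.

Near the closed orbit, $\dot u=u$ and $\dot s=s/2$. So for small $\varrho>0$, the field $X_1$ points into $W_1=P\setminus\{u^2+s^2<\varrho^2\}$ along its boundary. Identify $\partial W_1$ with $\Sigma$ by $(u,s)=(\varrho\cos r,\varrho\sin r)$. Then $\theta_1$ restricts to $-\varrho\zeta$ on $\Sigma$.

The manifold $W_1$ is the punctured torus bundle with monodromy $A$, which is classically known to be the exterior of the figure-eight knot (see, e.g., \cite{BW83}). So we can fix an identification of $\Sigma$ with the boundary of a solid torus $W_3=S^1\times D^2$ for which $W_1\cup W_3\cong S^3$.

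\vskip 1mm
{\it Step 2: two more blocks.} On $W_2=\Sigma\times[-1,1]$, with last coordinate $z$, put $\theta_2=\zeta$ and
\[
X_2=(1+\sin^2r)\,\partial_\vartheta-\sin r\cos r\,\partial_r-z\partial_z.
\]
Direct computation gives
\[
\zeta(X_2)=\cos r,\qquad\mathcal L_{X_2}\zeta=(\sin^2r)\,\zeta,\qquad[X_2,\mathbf k]=(\cos^2r)\,\mathbf k.
\]
So $\theta_2$ has rate $\sin^2r$, and its kernel is spanned by $\mathbf k$ and $\partial_z$, of rates $-\cos^2r$ and $-1$.

On $W_3$, with coordinates $(\varphi,y_1,y_2)$, put $\theta_3=d\varphi$ and $X_3=\Omega\partial_\varphi-y_1\partial_{y_1}-y_2\partial_{y_2}$, where the constant $\Omega$ is chosen below. Here $\theta_3$ has rate $0$, and $\partial_{y_1},\partial_{y_2}$ have rate $-1$.

In each of the three blocks, then, $X_j$ points inward along $\partial W_j$, the plane field $F=\ker\theta_j$ is invariant, and $q(t,x)=O(e^{-t/2})$.

\vskip 1mm
{\it Step 3: gluing.} On $\Sigma$ define
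\[
g_1=2\mathbf n,\qquad g_2=\chi_0\cdot(\vartheta\partial_\vartheta+r\partial_r)-2(1-\chi_0)\mathbf n.
\]
Here $0\le\chi_0\le1$ is a smooth bump function, equal to $1$ near $(0,0)$, whose support is so small that $\vartheta\cos r+r\sin r<\cos r$ on it. Then $\zeta(g_2)<\cos r$ everywhere, and $g_2$ has a source at $(0,0)$. Choose $\Omega>\max|d\varphi(g_2)|$. Choose $\nu>0$ such that the flows $\psi^i_t$ of $g_i$ satisfy $\|D\psi_t^i\|\le e^{\nu t/2}$ for $t\ge0$.

For $i=1,2$, let $E_i=\Sigma\times[-1,1]$ carry the field $g_i+\nu z\partial_z$, which points outward along the boundary. Glue
\[
W_1,\quad E_1,\quad W_2,\quad E_2,\quad W_3
\]
in this order along the copies of $\Sigma$. Across each interface, use the point of $\Sigma$ and the flow time as coordinates. The result is a manifold diffeomorphic to $S^3$, with a smooth vector field $f$.

\vskip 1mm
{\it Step 4: extension of $F$.} Where $E_i$ meets $W_j$, we have $\pm\nu\partial_z=X_j-g_i$, with $\partial_z$ the coordinate field of $E_i$. At the four interfaces,
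\begin{align*}
\theta_1(X_1-g_1)&=2\varrho>0,&\theta_2(X_2-g_1)&=\cos r-2<0,\\
\theta_2(X_2-g_2)&=\cos r-\zeta(g_2)>0,&\theta_3(X_3-g_2)&=\Omega-d\varphi(g_2)>0.
\end{align*}
So $F$ is transverse to $\partial_z$ on $\partial E_i$. On $\{z=\pm1\}$ it is therefore given by an equation $dz=\beta_\pm$, where $\beta_\pm$ is a $1$-form on $\Sigma$. Extend $F$ to $E_i\setminus\{z=0\}$ by invariance. At height $z=\pm e^{-\nu t}$ it is given by
\[
dz=e^{-\nu t}(\psi_t^i)^*\beta_\pm,
\]
and the right side is $O(e^{-\nu t/2})$. Hence $F$ extends continuously by $F=T\Sigma$ on $\{z=0\}$. On these two invariant tori $q(t,x)=O(e^{-\nu t/2})$, and every other orbit enters a block. So Lemma \ref{form} applies.

\vskip 1mm
{\it Step 5: the cones.} Let $Q,\beta$ be given by Lemma \ref{form}, and let $C(x)$ be one of the two convex halves of $\{Q\ge0\}$, chosen continuously. Along a nonzero solution $v(t)$ of the variational equation, $\exp(-\int_0^t\beta)\,Q(v(t))$ is strictly increasing. This proves (ii).

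Put $U=\Int W_1$. On the positively invariant set $\overline U$ we have $0\ne f\in F$, so $Q(f)<0$. Thus $\overline U$ contains no equilibrium and, by Theorem \ref{tri}, no stable cycle. Now (iii) follows from Theorem \ref{PB}. This completes the construction on $S^3$.

\vskip 1mm
{\it Step 6: Euclidean spaces and perturbations.} The point $p=(0,0,0)\in E_2$ is a linear source. Restrict everything to the invariant set $S^3\setminus\{p\}\cong\RR^3$. For $N>3$, add the equation $\dot y=-\kappa y$ on $\RR^{N-3}$, with $2\kappa>\max|\beta|$. Replace $Q$ by $Q-|dy|^2$, and $U$ by $U\times\{|y|<1\}$. The form $\mathcal L_fQ-\beta Q$ acquires the term $(2\kappa+\beta)|dy|^2$ and so remains positive definite. We still have $Q(f)<0$ on $\overline U$. So Step 5 applies again.

Let $h$ be a smooth function on $S^3\setminus\{p\}$ that equals $-\log(\vartheta^2+r^2+z^2)$ near $p$. Its derivative along $f$ is bounded, and negative near $p$. So the proper function $h+|y|^2$ has negative derivative outside a compact set, which proves (i).

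The proof of (i)--(iii) used only this last inequality, the positivity of $\mathcal L_fQ-\beta Q$, the inequality $Q(f)<0$ on $\overline U$, and the fact that $f$ points strictly into $U$ along each boundary face. All four conditions are open in the Whitney $C^1$ topology. Real-analytic fields are dense in this topology, by Whitney's approximation theorem.
\end{proof}

\begin{rmk}
The example also meets the uniformity requirements of \cite{FS16}. Plane bundles over $S^3$ are trivial, so there is a smooth global frame in which $C$ is the standard round cone. By compactness of $S^3$, and since the variational equation does not depend on $y$, the cones $D\phi_tC$ with $t\ge1$ all lie in one narrower round cone in this frame. Thus the system is uniformly strictly differentially positive in the sense of Forni and Sepulchre. By Theorem \ref{true}(a), three is the lowest dimension in which a counterexample exists.
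\end{rmk}

\begin{rmk}\label{sharp}
In Theorem \ref{true}(b), subexponential growth cannot be replaced by solvability or amenability. Consider the Anosov field $X_0$ on $P$. In the frame $(e^{-\vartheta}\partial_{x_1},Y,X_0)$, its linearized flow is $\operatorname{diag}(e^t,e^{-t},1)$. So it satisfies \eqref{H} for the cones $c_1\ge(c_2^2+c_3^2)^{1/2}$. On the universal covering, $x_1$ increases along conal curves, so none of them is closed. The group $\pi_1(P)$ is solvable, and yet every point is of type (iii).
\end{rmk}

\end{document}
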